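# The complete sublogarithmic expansion of the entanglement entropy in fermionic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant and a vanishing term, the Rényi entanglement entropy of an interval in every translation invariant pure Gaussian fermionic state whose matrix symbol has bounded variation. The result is an explicit double integral, valid for all Rényi indices $\alpha>1/2$, and this range is optimal. For long-range Kitaev chains it reduces to a sum over the pairing couplings, and every concave sublinear function of $\log L$ occurs as an entropy. For the pairing $1/(l\log^\nu(Al))$ introduced by Ares, Esteve, Falceto and Zimborás, we obtain all divergent terms for all $\alpha>0$. This proves the leading term that they predicted for integer $\alpha\ge2$ and corrects the subleading ones. It also gives new growth laws for the von Neumann entropy and for $\alpha<1$.

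## I. Introduction

The area law for entanglement was first found in attempts to explain the entropy of black holes [1]. In one dimension it says that the entropy of an interval stays bounded as its length $L$ grows. Hastings proved it for gapped chains with short-range interactions [2]. At a conformal critical point it is replaced by a growth proportional to $\log L$ [3].

Long-range couplings allow other behaviours. Kitaev chains with power-law pairing can show logarithmic growth in spite of a gap [4], with a non-universal coefficient [5]. Growth faster than logarithmic is also possible [6, 7].

The window between a constant and $\log L$ was opened by Ares, Esteve, Falceto and Zimborás [8]. For the pairing $1/(l\log^\nu(Al))$ they predicted an entropy proportional to $(\log L)^{1-2\nu}$, or to $\log\log L$ if $\nu=1/2$. Their derivation rests on a conjecture about Toeplitz determinants. It is made explicit only for integer $\alpha\geq2$, and the subleading divergent terms are fitted to numerical data.

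The rigorous results that we know of do not reach this problem. Basor, Ehrhardt and Virtanen [9] obtained the asymptotics of block Toeplitz determinants, including the constant, for piecewise $C^{1+\varepsilon}$ symbols with finitely many jumps. The coefficient of $\log L$ produced by jumps is also computed in [10, 11], but it vanishes for the symbols of [8]. Bradinoff and Duits [12] treat scalar symbols $e^{tf}$ with $f_k=O(1/|k|)$. Under a further admissibility condition, they show that each Taylor coefficient of the log-determinant beyond the quadratic one stays bounded. The entropy, however, involves a matrix symbol and a test function that is singular at the edge of the spectrum.

In this paper we prove a trace formula for all matrix symbols of bounded variation, with singular test functions and a convergent remainder. It allows infinitely many jumps, Cantor-type singularities and the softened jumps of [8]. Its main term is modelled on Widom's double integral for smooth scalar symbols [13], which was extended to entropy functions in [14]. We also borrow from Widom [15] and from Pushnitski and Yafaev [16] the study of Hankel operators on a logarithmic scale, and the near orthogonality of separated singularities. The new ingredient is an estimate for cutting the symbol at one point, strong enough to be iterated indefinitely.

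Section II introduces the chains. Section III contains the trace formula and its proof. Section IV applies it to the entropy, and Section V gives our conclusions. The standard results that we use are stated in the Appendix.

## II. Long-range Kitaev chains

Consider the Hamiltonian

$$H=\sum_n\big(a_n^\dagger a_{n+1}+a_{n+1}^\dagger a_n+h\,a_n^\dagger a_n\big)+\sum_n\sum_{l\ge1}\gamma_l\big(a_n^\dagger a_{n+l}^\dagger-a_na_{n+l}\big)$$

with real couplings. In the thermodynamic limit the ground state correlation matrix $V$ has blocks $V_{nn'}=\frac1{2\pi}\int_{-\pi}^{\pi}\mathcal G(\theta)e^{i(n-n')\theta}d\theta$. As in [8], the symbol is

$$\mathcal G=\frac1\omega\begin{pmatrix}F&G\\-G&-F\end{pmatrix},\qquad F=h+2\cos\theta,\quad G=2i\sum_{l\ge1}\gamma_l\sin l\theta,\quad\omega=\sqrt{F^2-G^2}.\tag{1}$$

Let $V_X$ be the restriction of $V$ to an interval $X$ of $L$ sites. The Rényi entropy is [17]

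$$S_\alpha(L)=\tfrac12\operatorname{Tr}f_\alpha(V_X),\qquad f_\alpha(\lambda)=\frac1{1-\alpha}\log\Big[\Big(\frac{1+\lambda}2\Big)^\alpha+\Big(\frac{1-\lambda}2\Big)^\alpha\Big],$$

and the limit $\alpha\to1$ gives the von Neumann entropy. We use the same definition for any *pure symbol*, that is, any Hermitian $d\times d$ symbol with $\mathcal G^2=1$.

Let $Z$ be the block of $V$ with columns in $X$ and rows outside $X$. Purity gives $Z^*Z=1-V_X^2$. Write $\Sigma_g(Y)=\sum_jg(s_j(Y))$ for a sum over singular values. Then

$$S_\alpha(L)=\tfrac12\Sigma_{g_\alpha}(Z),\qquad g_\alpha(x)=f_\alpha\big(\sqrt{1-x^2}\big).\tag{2}$$

For a number $x\ge0$ and a matrix $M$ we define

$$B_g(x)=\frac1\pi\int_{\mathbb R}g\Big(\frac{x}{\cosh\pi k}\Big)dk,\qquad b_g(M)=\frac12\sum_jB_g\Big(\frac{s_j(M)}2\Big),\tag{3}$$

and we write $B_\alpha,b_\alpha$ when $g=g_\alpha$. The function $B_\alpha$ is already known. For $\gamma_l=1/l$, the coefficient of $\log L$ found in [5] equals, after an integration by parts, $B_\alpha\big(\pi/\sqrt{(h+2)^2+\pi^2}\big)$. The same function governs the entanglement across a defect in a critical chain [18].

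Throughout, $U_L\doteq U'_L$ means that $U_L-U'_L$ has a finite limit as $L\to\infty$.

## III. Asymptotic behaviour for symbols of bounded variation

Let $\|\cdot\|_p$ denote the Schatten norms. Let $\mu$ be a $d\times d$ matrix measure on the circle, and let $\|\mu\|$ be its total variation in trace norm. Define

$$Z(\mu)_{nn'}=\frac{i}{2\pi(n-n')}\int e^{i(n-n')\theta}d\mu(\theta),\qquad n\notin X,\ n'\in X.$$

If $\mathcal G$ has bounded variation, an integration by parts gives $Z=Z(d\mathcal G)$.

For $p>0$, let $\mathcal C_p$ consist of the functions that are smooth on $(0,\infty)$, vanish at $0$ and on $[2,\infty)$, and satisfy $g^{(j)}(x)=O(x^{p-j})$ for every $j\geq 0$. Put

$$[g]_p=\max_{j\le n_0}\,\sup_{x>0}x^{j-p}|g^{(j)}(x)|,$$

where $n_0=5$ except in Section IV C. Since $f_\alpha$ is even, $g_\alpha$ is analytic at $x=1$. It therefore has an extension that belongs to $\mathcal C_p$ for every $p<2\min(\alpha,1)$.

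**Theorem 1 (trace formula).** *Let $p>1$, $g\in\mathcal C_p$ and $m=\|\mu\|$. Define*

$$W_L(g,\mu)=\int_{1/L}^1\frac{dy}{y^2}\int_{-\pi}^{\pi}b_g\big(\mu([\theta,\theta+y])\big)\,d\theta,\qquad R_L(g,\mu)=\tfrac12\Sigma_g(Z(\mu))-W_L(g,\mu).$$

*Then, for all $L\ge1$,*

$$|R_L(g,\mu)|\le C_p[g]_p\,m\log^2(2+m),\tag{4}$$

*where $C_p$ depends only on $p$. Moreover, $R_L(g,\mu)$ converges as $L\to\infty$.*

The proof occupies the rest of the section. The constants in parts A to D do not depend on $L$, $d$ or $\mu$.

### A. Rational test functions

For $0<|\beta|\le1$ and $z=e^{i\beta}$, let

$$\psi(x)=\psi_\beta(x)=\frac{x^2}{x^2-z^2}=\frac12\Big(\frac x{x-z}+\frac x{x+z}\Big).$$

We use an almost analytic extension [19] in the variable $\log x$. Let $\chi$ be smooth, supported in $(-1,1)$ and equal to one near $0$. Set

$$\rho(v,\beta)=\frac1\pi(\partial_v+i\partial_\beta)\Big[\chi(\beta)\sum_{j<n_0}\frac{(i\beta)^j}{j!}\partial_v^j\,g(e^v)\Big].$$

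As a function of $v+i\beta$, $\psi_\beta(e^{-v}x)$ has a single pole in the strip $|\beta|\le 1$. It lies at $\log x$ and has residue $-1/2$. The Cauchy–Pompeiu formula gives, for any $p>0$,

$$g(x)=\int_{-\infty}^{\log2}\!dv\int_{-1}^1\!d\beta\,\rho(v,\beta)\,\psi_\beta(e^{-v}x),\qquad|\rho|\le C[g]_p\,e^{pv}|\beta|^{n_0-1}.\tag{5}$$

Since $|\psi(x)|\le C|\beta|^{-1}\min(x^2,1)$, we may insert (5) into $R_L$, where the factor $e^{-v}$ rescales $\mu$. As $p>1$, the bound (4) will follow from

$$|R_L(\psi,\mu)|\le C\beta^{-4}m\log^2(2+m).\tag{6}$$

We need two inequalities for trace class operators. First, $|\psi'(x)|\le C\beta^{-2}\min(x,1)$. By (A1), if $Y$ and $Y'$ have operator norm at most $m$, then

$$|\Sigma_\psi(Y)-\Sigma_\psi(Y')|\le C\beta^{-2}\min(m,1)\,\|Y-Y'\|_1.\tag{7}$$

By (3), $b_\psi$ obeys the same bound. Second,

$$|\Sigma_\psi(Y+Y')-\Sigma_\psi(Y)-\Sigma_\psi(Y')|\le C\beta^{-2}\big(\|Y^*Y'\|_1+\|YY'^*\|_1\big).\tag{8}$$

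To see this, pass to the Hermitian dilation $\hat Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}$, for which $\operatorname{Tr}\hat Y(\hat Y-z)^{-1}=2\Sigma_\psi(Y)$. For Hermitian $P$ and $Q$ one has

$$\frac{P+Q}{P+Q-z}-\frac P{P-z}-\frac Q{Q-z}=-(P+Q-z)^{-1}\big[QP(P-z)^{-1}+PQ(Q-z)^{-1}\big],$$

and each resolvent has norm at most $1/|\sin\beta|$.

### B. Separation of the two ends

In $\ell^2=\ell^2(\mathbb N_0)$ let $e_{\theta,y}(j)=e^{(i\theta-y)(j+1/2)}$ and $E_{\theta,y}=e_{\theta,y}e_{\theta,y}^T$. Summing geometric series gives

$$\|E_{\theta,y}\|_1=\frac1{2\sinh y},\qquad\|E_{\theta,y}-E_{\theta',y}\|_1\le\frac{C|\theta-\theta'|}{y^2},\tag{9}$$

$$\|E_{\theta,y}^*E_{\theta',y'}\|_1=\|E_{\theta,y}E^*_{\theta',y'}\|_1\le\frac{C}{\sqrt{yy'}\,(y+y'+|\theta-\theta'|)},\tag{10}$$

where distances are measured on the circle. For any interval $I\subset(0,\infty)$, the positive operator $\int_IE_{0,y}dy$ is dominated by the Hilbert matrix. Also $E_{\theta,y}=UE_{0,y}U$ with a diagonal unitary $U$ independent of $y$. Hence $\|\int_IE_{\theta,y}dy\|\le\pi$.

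Number the two half-lines outside $X$ outwards, and let $\iota_\pm:\ell^2\to\ell^2\oplus\ell^2$ be the corresponding inclusions. Let $P_\pm:\ell^2(X)\to\ell^2$ number the sites of $X$ inwards from its right and left ends. After removing a phase $\pm i$ from the rows,

$$Z(\mu)=\frac1{2\pi}\sum_{\sigma=\pm}\int d\mu(\theta)\otimes\int_0^\infty\iota_\sigma E_{\sigma\theta,y}P_\sigma\,dy.\tag{11}$$

In particular $\|Z(\mu)\|\le m$. We compare this with the Hankel operator

$$\mathcal H(\mu)=\frac1{2\pi}\int d\mu(\theta)\otimes\int_{1/L}^1E_{\theta,y}\,dy.$$

Let $\mathcal J$ be the isometry equal to $\iota_+P_+$ on the right half of $X$ and to $\iota_-P_-$ on the left half. Then $\mathcal JP_\sigma^*-\iota_\sigma$ annihilates the first $\lfloor L/2\rfloor$ basis vectors. Let $\check\mu$ be the reflection of $\mu$. The difference $Z(\mu)\mathcal J^*-\mathcal H(\mu)\oplus\mathcal H(\check\mu)$ is an integral like (11) of rank one operators $\iota_\sigma e_{\sigma\theta,y}\xi_y^T$, with

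$$\|\xi_y\|\le\begin{cases}\sqrt L,&y\le1/L,\\2e^{-yL/3}\|e_{0,y}\|,&1/L<y\le1,\\\|e_{0,y}\|,&y>1.\end{cases}\tag{12}$$

Its trace norm is therefore at most $Cm$. The functional $W_L$ is invariant under reflection. By (7), it suffices to prove the bound (6) for

$$D(\mu)=\Sigma_\psi(\mathcal H(\mu))-W_L(\psi,\mu).$$

### C. A single singular point

In $L^2(\mathbb R,dk)$ put $\varphi_t(k)=e^{-ikt}/\sqrt{4\pi\cosh\pi k}$. For a bounded matrix function $a$, define

$$\mathcal K(a)=\int_{\mathbb R}a(t)\otimes|\varphi_t\rangle\langle\varphi_t|\,dt.$$

For a constant matrix $M$, $\mathcal K(M)$ is multiplication by $M/(2\cosh\pi k)$.

Substitute $t=-\log\tanh(y/2)$, so that $|dy|=\sinh y\,|dt|$. The vectors $(\sinh y/2\pi)^{1/2}e_{0,y}$ and the vectors $\varphi_t$ have the same Gram kernel, $[4\pi\cosh\frac{t-t'}2]^{-1}$. Hence, for any fixed $\theta_0$ and any $a$ supported in $t>0$,

$$\frac1{2\pi}\int a(t(y))\otimes E_{\theta_0,y}\,dy\quad\text{and}\quad\mathcal K(a)\quad\text{have the same non-zero singular values.}\tag{13}$$

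**Lemma 1.** *If $a$ has compact support and total variation at most $m$ in trace norm, then*

$$\Big|\Sigma_\psi(\mathcal K(a))-\int b_\psi(a(t))\,dt\Big|\le C\beta^{-4}m\log(1+m).$$

*Proof.* First let $a$ be Hermitian, bounded and integrable. Introduce the matrices

$$\mathcal R(t,t')=\langle\varphi_t|(\mathcal K(a)-z)^{-1}|\varphi_{t'}\rangle,\qquad\Phi_M(\tau)=\frac1{2\pi}\int\frac{M\,e^{ik\tau}}{M-2z\cosh\pi k}\,dk.$$

For constant $M$ one has $\langle\varphi_{t'}|(\mathcal K(M)-z)^{-1}|\varphi_t\rangle M=\Phi_M(t'-t)$. The trace of $\mathcal K(a)(\mathcal K(a)-z)^{-1}$ equals $\int\operatorname{tr}[\mathcal R(t,t)a(t)]\,dt$. For each $t$, apply the resolvent identity to $\mathcal K(a)$ and $\mathcal K(M)$ with $M=a(t)$. This gives

$$\operatorname{Tr}\frac{\mathcal K(a)}{\mathcal K(a)-z}-\int\operatorname{tr}\Phi_{a(t)}(0)\,dt=\iint\operatorname{tr}\big[\mathcal R(t,t')\,(a(t)-a(t'))\,\Phi_{a(t)}(t'-t)\big]\,dt\,dt'.\tag{14}$$

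To estimate $\Phi_M$, diagonalise $M$ and shift $k$ by $i\operatorname{sign}(\tau)|\beta|/2\pi$. For an eigenvalue $\lambda$, the number $\zeta=\lambda/(2\cosh\pi k)$ stays within an angle $|\beta|/2$ of the real axis. Thus $|\zeta/(\zeta-z)|\le C|\beta|^{-1}\min(|\zeta|,1)$, and

$$\|\Phi_M(\tau)\|\le C|\beta|^{-1}\log(1+\|M\|)\,e^{-|\beta\tau|/2\pi}.\tag{15}$$

We also have $\|\mathcal R\|\le C/|\beta|$ and $\int\|a(t+\tau)-a(t)\|_1dt\le m|\tau|$. So the right side of (14) is at most $C\beta^{-4}m\log(1+m)$ in modulus. For general $a$, apply this to the dilation $\hat a$ and use $\operatorname{tr}\Phi_{\hat M}(0)=2b_\psi(M)$. ∎

Formulae (14) and (15) also hold with $z$ replaced by $-z$.

### D. Cutting the symbol

The arcs that contain a given point $\theta_0$ contribute to $W_L$ almost the same amount as

$$J_{\theta_0}(g,\mu)=\int_{1/L}^1b_g\big(\mu([\theta_0-y,\theta_0+y])\big)\frac{dy}y.$$

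Indeed, these arcs are $[\theta_0-sy,\theta_0+(1-s)y]$ with $0\le s\le1$. A point at distance $r\le y$ from $\theta_0$ is missed by a fraction $r/y$ of them. Since $\int_r^1ry^{-2}dy\le1$,

$$\int_0^1\frac{dy}y\int_0^1ds\,\big\|\mu([\theta_0-y,\theta_0+y])-\mu([\theta_0-sy,\theta_0+(1-s)y])\big\|_1\le\|\mu\|.\tag{16}$$

**Lemma 2.** *Let $\mu_+$ and $\mu_-$ be supported on opposite closed half-circles, with $\|\mu_+\|+\|\mu_-\|\le m$. Then*

$$|D(\mu_++\mu_-)-D(\mu_+)-D(\mu_-)|\le C\beta^{-4}m\log(1+m).$$

*Proof.* By rotation we may assume that the half-circles meet at $0$ and $\pi$. Put $\mu=\mu_++\mu_-$ and $\eta=(2+m)^{-2}$. For each $\theta$, let $\theta_0\in\{0,\pi\}$ be the nearer of these points and let $r=|\theta-\theta_0|$. We modify the integral defining $\mathcal H(\mu)$ as follows.

- We keep the region $y<\eta r$. It gives an operator $\mathcal N(\mu_+)+\mathcal N(\mu_-)$.
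- In the region $r\le y\le\eta$ we replace $E_{\theta,y}$ by $E_{\theta_0,y}$. This gives $\mathcal H_0+\mathcal H_\pi$, where
$$\mathcal H_{\theta_0}=\frac1{2\pi}\int_{1/L\le y\le\eta}\mu([\theta_0-y,\theta_0+y])\otimes E_{\theta_0,y}\,dy.$$
- We discard the rest, in which $\eta r\le y<r$ or $\eta<y\le1$.

By (9), these changes have total trace norm at most $Cm\log(1/\eta)$. Both the original and the modified operator have norm at most $m$. By (7), $\Sigma_\psi$ changes by at most $C\beta^{-2}m\log(1+m)$.

Any two distinct operators $Y,Y'$ among $\mathcal N(\mu_+),\mathcal N(\mu_-),\mathcal H_0,\mathcal H_\pi$ satisfy

$$\|Y^*Y'\|_1+\|YY'^*\|_1\le Cm^2\sqrt\eta\le Cm\log(1+m).$$

Indeed, points of opposite half-circles are at distance at least $r+r'$. So (10) leads, in the three possible cases, to the integrals

$$\int_0^{\eta r}\!\!\int_0^{\eta r'}\!\frac{dy'\,dy}{\sqrt{yy'}(r+r')}\le2\eta,\qquad\int_0^{\eta r}\!\!\int_0^\infty\!\frac{dy'\,dy}{\sqrt{yy'}(y'+r)}=2\pi\sqrt\eta,\qquad\int_0^\eta\!\!\int_0^\eta\frac{dy'\,dy}{\sqrt{yy'}}=4\eta.$$

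We separate the four operators with (8), and evaluate the last two with (13) and Lemma 1. Restoring the range $y>\eta$ in the resulting integrals costs at most $C\beta^{-2}m\log(1+m)$, by (7). We obtain

$$\Sigma_\psi(\mathcal H(\mu))=\sum_\pm\Sigma_\psi(\mathcal N(\mu_\pm))+J_0(\psi,\mu)+J_\pi(\psi,\mu)+O\big(\beta^{-4}m\log(1+m)\big).$$

By (7) and (16), the two $J$ terms equal, within the same error, the contribution to $W_L$ of the arcs containing $0$ or $\pi$. Every other arc meets only one of the two half-circles. Thus, within this error, $D(\mu)$ is the sum of a functional of $\mu_+$ and a functional of $\mu_-$, each vanishing on the zero measure. Apply this to the pairs $(\mu_+,\mu_-)$, $(\mu_+,0)$ and $(0,\mu_-)$, with the same $\eta$, and subtract. ∎

*Proof of (4).* First cut the circle into two halves. A measure on a half-circle can be cut at a point into two measures of equal total variation, sharing an atom at that point if necessary. Lemma 2 applies to each such cut.

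After $j$ generations there are $2^{j+1}$ pieces, each of variation at most $2^{-j}m$. At fixed $L$ and $\beta$ we have $|D(\mu')|\le C_{L,\beta}\|\mu'\|^2$, because $|\psi(x)|\le C_\beta x^2$. So the sum of $D$ over the pieces tends to zero as $j\to\infty$. Adding up the errors of all the cuts,

$$|D(\mu)|\le C\beta^{-4}m\sum_{j\ge0}\log(1+2^{-j}m)\le C\beta^{-4}m\log^2(2+m).$$

This proves (6), and hence (4). ∎

### E. Convergence of the remainder

After rescaling $\mu$ and $g$ we may assume $m\le1$. Then only the values of $g$ on $[0,1]$ matter. Fix $1<p'<\min(p,2)$. Cutting $g$ off smoothly below a scale $\lambda$ changes it by $O(\lambda^{p-p'})$ in $[\,\cdot\,]_{p'}$. The result has the form $x^2\tilde g(x^2)$ with $\tilde g$ smooth, and $\tilde g$ can be approximated by polynomials in $C^5[0,4]$. By (4), it is enough to treat $g$ equal to $x^{2n}$ on $[0,1]$.

In that case

$$R_L=\int r_L(\theta_1,\dots,\theta_{2n})\operatorname{tr}\big[d\mu(\theta_1)^*d\mu(\theta_2)\cdots d\mu(\theta_{2n-1})^*d\mu(\theta_{2n})\big],$$

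$$r_L=\tfrac12\operatorname{Tr}\big[Z(\delta_{\theta_1})^*Z(\delta_{\theta_2})\cdots Z(\delta_{\theta_{2n}})\big]-b_g(1)\int_{1/L}^1(y-\Delta)_+\frac{dy}{y^2},$$

where $\Delta$ is the length of the shortest arc containing all the $\theta_j$. By dominated convergence, it suffices to show that $r_L$ is uniformly bounded and converges at every point.

*Boundedness.* Take $\mu=\frac1{2n}\sum_j\zeta_jM_j\delta_{\theta_j}$ with $|\zeta_j|=1$. Here $M_j=|j\rangle\langle j+1|$ for even $j$ and $M_j=|j+1\rangle\langle j|$ for odd $j$, with indices modulo $2n$. The Fourier coefficient of $\bar\zeta_1\zeta_2\cdots\bar\zeta_{2n-1}\zeta_{2n}$ in $R_L$ is $n(2n)^{-2n}r_L$. It is bounded by (4).

*Convergence when the $\theta_j$ are not all equal.* The second term of $r_L$ is eventually constant. Inserting (11) in the first gives a finite sum of integrals over $y_1,\dots,y_{2n}$. Each integrand is a cyclic product of $2n$ scalar products.

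The $j$th scalar product is either zero or a geometric sum whose ratio has argument $\pm(\theta_j-\theta_{j+1})$. It converges as $L\to\infty$, to zero if it joins opposite ends of $X$. It is bounded by $1/(y_j+y_{j+1})$; for opposite ends this follows from the rearrangement inequality. For at least one $j$ we have $\theta_j\ne\theta_{j+1}$, and Abel summation bounds that factor by a multiple of $e^{-(y_j+y_{j+1})/2}$. The resulting majorant is integrable, since the kernel $1/(y+y')$ is bounded on $L^2(0,\infty)$. Dominated convergence applies.

*Convergence when all the $\theta_j$ are equal.* The value of $r_L$ does not depend on the common point. Take $\mu=\frac12(\delta_0-\delta_\pi)$. Then $Z^*Z=(1-T_L^2)/16$, where $T_L$ is the Toeplitz matrix of $\operatorname{sign}\theta$. By (A3), $R_L\doteq k_1L+k_2\log L$ for some constants $k_1,k_2$. Both vanish because $R_L$ is bounded. This $R_L$ is a non-zero multiple of $r_L(0,\dots,0)$ plus terms already known to converge, so $r_L(0,\dots,0)$ converges. Theorem 1 is proved. ∎

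## IV. Application to the entanglement entropy

### A. General pure states

For $\alpha>1/2$ the function $g_\alpha$ belongs to some $\mathcal C_p$ with $p>1$. Theorem 1 and (2) then give the following.

**Theorem 2.** *Let $\mathcal G$ be a pure symbol with total variation $m<\infty$ in trace norm, and let $\alpha>1/2$. Then*

$$S_\alpha(L)\doteq\int_{1/L}^1\frac{dy}{y^2}\int_{-\pi}^\pi b_\alpha\big(\mathcal G(\theta+y)-\mathcal G(\theta)\big)\,d\theta.\tag{17}$$

*For every $L$, the two sides differ by at most $C_\alpha m\log^2(2+m)$, where $C_\alpha$ depends only on $\alpha$.*

The error is therefore uniform when jumps merge or a gap closes, provided the variation stays bounded.

The range of $\alpha$ cannot be enlarged. If $\alpha\le1/2$, then $g_\alpha(x)\ge cx$ on $[0,1]$. For a non-constant real analytic symbol, the right side of (17) then grows at least like $\log L$. The entropy stays bounded, because the entries of $Z$ decay exponentially.

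### B. Kitaev chains with slowly varying $l\gamma_l$

**Theorem 3.** *Suppose that $c_l=l\gamma_l$ is bounded and that $\sum_{n\ge2}n|c_{n-1}-2c_n+c_{n+1}|<\infty$, as holds for every bounded convex sequence. Suppose also that $h\ne-2$ and $\inf\omega>0$. Then, for $\alpha>1/2$,*

$$S_\alpha(L)\doteq\sum_{l=1}^L\frac{B_\alpha(x_l)}l,\qquad x_l=\frac{\pi|c_l|}{\sqrt{(h+2)^2+\pi^2c_l^2}}.\tag{18}$$

*The same holds for $\frac12\Sigma_g(Z)$ and $B_g$, for any $g\in\mathcal C_p$ with $p>1$.*

*Proof.* We use the classical decomposition into Fejér kernels [20]. Let $\lambda_n=n(c_{n-1}-2c_n+c_{n+1})$. The sequence $c_l-\sum_n\lambda_n(1-l/n)_+$ is bounded and has zero second differences, so it equals a constant $c_\infty$. Hence

$$G=i\Big(c_\infty(\pi\operatorname{sign}\theta-\theta)+\sum_{n\ge2}\lambda_n\sigma_n\Big),\qquad\sigma_n(\theta)=\int_0^\theta(\mathcal F_n-1).$$

The Fejér kernel satisfies $0\le\mathcal F_n\le\min(n,\pi^2/n\theta^2)$ and $\int_0^\pi\mathcal F_n=\pi$. So $G$ has bounded variation and, away from $0$, a derivative of size $O(1/|\theta|)$. Because of the gap, the same is true of $\mathcal G$.

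Put $\mu=d\mathcal G$. If an arc $I$ of length $y$ contains a point $\phi$, then $|\mu|(I)\le C\min(1,y/|\phi|)$. Therefore

$$|b_g(\mu(I))|\le C|\mu|(I)^p\le C\int_I\min(1,y/|\phi|)^{p-1}\,d|\mu|(\phi).$$

The arcs of length $y$ that contain $\phi$ but not $0$ have measure at most $\min(y,|\phi|)$. Moreover,

$$\int_0^1\min(y,|\phi|)\min(1,y/|\phi|)^{p-1}\frac{dy}{y^2}\le\frac p{p-1}.$$

So the arcs avoiding $0$ give a convergent contribution to $W_L$.

The matrix $\mathcal G(y)-\mathcal G(-y)$ has the singular value $2|G(y)|/\omega(y)$ twice. Since $b_g$ is Lipschitz, (16) and Theorem 1 give

$$\tfrac12\Sigma_g(Z)\doteq J_0(g,\mu)=\int_{1/L}^1B_g\Big(\frac{|G(y)|}{\omega(y)}\Big)\frac{dy}y.$$

With $l=\lfloor1/y\rfloor$, the bounds on $\mathcal F_n$ imply

$$|\sigma_n(y)-\pi(1-l/n)_+|\le Cy+C\min\big(ny,(ny)^{-1}\big).$$

The right side is integrable against $dy/y$ on $(0,1)$, uniformly in $n$. Hence $|G(y)-i\pi c_l|+|F(y)-h-2|$ is integrable against $dy/y$. As $B_g$ is Lipschitz and $h\neq-2$, we may replace $|G|/\omega$ by $x_l$. The integral becomes $\sum_{l<L}B_g(x_l)\log(1+1/l)$, which proves (18). ∎

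The formula can be inverted to design a chain with a given entropy.

**Corollary.** *Let $\alpha>1/2$ and $h>2$. Let $\Psi$ be concave and non-decreasing on $[0,\infty)$, with $\Psi(t)/t\to0$. Then there is a gapped Kitaev chain with $\gamma_l=o(1/l)$ and $S_\alpha(L)\doteq\Psi(\log L)$.*

*Proof.* The right derivative $\Psi'$ is non-increasing and tends to zero. The function $B_\alpha$ is continuous and strictly increasing on $[0,1]$. So there is a non-increasing sequence $\tilde c_l\to0$ such that the corresponding $\tilde x_l$ satisfy $B_\alpha(\tilde x_l)=\Psi'(\log l)$ for large $l$. Define

$$c_l=\sum_{n>l}(\tilde c_{n-1}-\tilde c_n)(1-l/n).$$

This sequence is convex, tends to zero and satisfies $\sum_l|c_l-\tilde c_l|/l\le\tilde c_1$. Also $\omega\ge h-2$. Theorem 3 gives $S_\alpha\doteq\sum_{2\le l\le L}\Psi'(\log l)/l\doteq\Psi(\log L)$. ∎

### C. Logarithmically damped pairing

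For the chain of [8], analyticity removes the restriction on $\alpha$.

**Theorem 4.** *Let $\gamma_l=1/(l\log^\nu(Al))$ with $\nu>0$ and $A>1$. Let $h\ne\pm2$ and $\kappa=\pi/|h+2|$. Then, for every $\alpha>0$,*

$$S_\alpha(L)\doteq\int_0^{\log L}B_\alpha(x(t))\,dt,\qquad x(t)=\frac\kappa{\sqrt{t^{2\nu}+\kappa^2}}.\tag{19}$$

*Proof. Step 1: reduction to a bound.* We have $\gamma_l=\int_0^\infty e^{-ly}w(y)\,dy$, and hence a representation of $G$:

$$w(y)=\frac1{\Gamma(\nu)}\int_0^\infty\frac{s^{\nu-1}(y/A)^s}{\Gamma(1+s)}\,ds>0,\qquad G(\theta)=i\int_0^\infty\frac{w(y)\sin\theta}{\cosh y-\cos\theta}\,dy.\tag{20}$$

Thus $G$ vanishes only at $0$ and $\pi$, and the chain is gapped. The sequence $c_l$ is convex and $x_l=x(\log Al)$.

For $g\in\mathcal C_2$, the function $B_g(x(t))$ has bounded variation and tends to zero. So the sum in Theorem 3 can be replaced by an integral, and

$$\tilde R_L(g)=\tfrac12\Sigma_g(Z)-\int_0^{\log L}B_g(x(t))\,dt$$

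converges. We shall show that for $0<p<1$, with $n_0$ large enough in terms of $p$ and $\nu$,

$$|\tilde R_L(g)|\le C[g]_p\qquad(g\in\mathcal C_p)\tag{21}$$

uniformly for large $L$. This suffices. Indeed, for small $p$ the function $g_\alpha$ is a limit in $[\,\cdot\,]_p$ of functions vanishing near zero, and these belong to $\mathcal C_2$.

*Step 2: the Fourier coefficients.* A constant unitary turns $\mathcal G$ into $\begin{pmatrix}0&u\\\bar u&0\end{pmatrix}$ with $u=(F+G)/\omega$. Since $\bar u(\theta)=u(-\theta)$, we have $\frac12\Sigma_g(Z)=\Sigma_g(Z(du))$.

Write $t_y=\log(1/|y|)$. In the integral for $w$, extract the factor $s^{\nu-1}e^{-st_y}$. What remains is $1+O(s)$, uniformly for $|\arg y|\le\pi/4$. Hence $w(y)=t_y^{-\nu}(1+O(1/t_y))$ as $y\to0$ in that sector.

In the integral for $G$, replace the segment $[0,\frac12]$ by the segment $[0,\frac12e^{i\pi/4}]$ followed by a circular arc. This continues $G$ analytically to small $\theta\neq0$ with $0\le\arg\theta\le\pi/2$. The part $|y|>|\theta|^{1/2}$ contributes $O(|\theta|^{1/2})$. On the remaining part, $|y^2+\theta^2|\ge\max(|y|,|\theta|)^2$ and

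$$\frac{\sin\theta}{\cosh y-\cos\theta}=\frac{2\theta}{y^2+\theta^2}+O(|\theta|),\qquad w(y)=t_\theta^{-\nu}\Big[1+O\Big(\frac{1+|\log|y/\theta||}{t_\theta}\Big)\Big].$$

Integration gives $G(\theta)=i\pi t_\theta^{-\nu}(1+O(1/t_\theta))$. By reflection this holds for $|\arg\theta|\le\pi/2$. In the same region, it follows that $\operatorname{Im}u=x(t_\theta)(1+O(1/t_\theta))$.

For small $\delta$, the function $u$ is therefore bounded and analytic in the rectangle $0<\operatorname{Re}\theta<2\pi$, $|\operatorname{Im}\theta|<\delta$. It satisfies $u(2\pi-\bar\theta)=\overline{u(\theta)}$. Moving the Fourier integral to the upper or lower boundary gives, for $n>0$,

$$u_{\pm n}=\mp\frac1{2\pi}\int_0^\delta a_\pm\,e^{-ny}\,dy+O(e^{-\delta n}),\qquad a_\pm=2\operatorname{Im}u(\pm iy).\tag{22}$$

In the variable $t=-\log\tanh(y/2)$ we have $a_\pm(t)=2x(t)(1+O(1/t))$. We choose $\delta$ so small that $t\ge1$ and $x\le a_\pm\le4x$ on this range.

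*Step 3: separation of the ends.* By (A2), we may discard any operator whose quasi-norm $\|\cdot\|_p$ is bounded in $L$. This applies to the error term in (22).

It also applies to the difference considered in Section III B. To see this, expand $e_{0,y}$ in a Taylor series about $3y_0/2$. Cauchy's estimate on the disc of radius $y_0$ bounds the $j$th term by $2^{-j}y_0^{-1/2}$ on $[y_0,2y_0]$. Each term produces a rank one operator, so

$$\Big\|\int_{y_0}^{2y_0}e_{0,y}\,\xi_y^T\,dy\Big\|_p\le C_p\sqrt{y_0}\,\sup_y\|\xi_y\|.\tag{23}$$

Take $y_0=2^j/L$ and use (12) and the boundedness of $a_\pm$. The bounds are $C2^{j/2}$ for $j<0$ and $Ce^{-2^j/3}$ for $j\ge0$, and their $p$th powers are summable.

By (13), we are left with the two operators $\mathcal K(a_\pm1_I)$. Here $I=[t_0,t_1]$, with $t_0$ fixed and $t_1=\log L+O(1)$. From $|xB_g'(x)|\le C[g]_px^p$ we get

$$|b_g(a_\pm(t))-\tfrac12B_g(x(t))|\le C[g]_p\,t^{-1-\nu p},$$

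which is integrable. It remains to prove, for $a=a_\pm$, that

$$\Big|\Sigma_g(\mathcal K(a1_I))-\int_Ib_g(a(t))\,dt\Big|\le C[g]_p.\tag{24}$$

*Step 4: a relative form of Lemma 1.* Put $q=p/2$ and fix $N>1/q$. Let $\hat t$ be the point of $I$ nearest to $t$, and set $\tilde a(t)=a(\hat t)(1+|t-\hat t|)^{-N}$. By (13), (23) and translation invariance, $\|\mathcal K(1_{[t,t+1]})\|_p$ is a finite constant. By positivity and (A2), replacing $a1_I$ by $\tilde a$ changes each term of (24) by at most $C[g]_p$.

Let $\varepsilon(t)=t^{-1}+(1+t_1-t)^{-2}$ on $I$ and $\varepsilon(t)=1$ elsewhere. With $\tau=t'-t$ and $N'=N+\nu+2$, we have, uniformly in $L$,

$$\frac{\tilde a(t')}{\tilde a(t)}\le C(1+|\tau|)^{N+\nu},\qquad\frac{|\tilde a(t')-\tilde a(t)|}{\tilde a(t)}\le C\varepsilon(t)(1+|\tau|)^{N'},\qquad\int\varepsilon\,\tilde a^q\,dt\le C.\tag{25}$$

The first and third bounds follow because $a$ is comparable to $t^{-\nu}$. The second follows from the asymptotics of $a$ when $t,t'\in I$ and $|\tau|\le t/2$. In all other cases $\varepsilon(t)(1+|\tau|)^2$ is bounded below, and the first bound suffices.

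Now let $a_v=e^{-v}\tilde a$ and $\mathcal K=\mathcal K(a_v)\ge0$. For $f\in L^2(\mathbb R)$ put $\tilde f(s)=\langle\varphi_s,f\rangle$. Every Sobolev norm of $\tilde f$ is bounded by a multiple of $\|f\|$, and $\langle f,\mathcal Kf\rangle=\int a_v|\tilde f|^2$. By (A4) and (25),

$$|\tilde f(t)|^2\le C\|\tilde f\|_{L^2(t-1,t+1)}^{2-q}\|f\|^q\le C\,a_v(t)^{q/2-1}\langle f,(1+\mathcal K)f\rangle.$$

Equivalently, $\|(1+\mathcal K)^{-1/2}\varphi_t\|^2\le Ca_v(t)^{q/2-1}$. Since $|\lambda\mp z|\ge c|\beta|(1+\lambda)$ for $\lambda\ge0$, we obtain, for both $z$ and $-z$,

$$|\mathcal R(t,t')|\le C|\beta|^{-1}\big(a_v(t)a_v(t')\big)^{q/4-1/2}.$$

Insert this in (14), together with (15), (25) and $\log(1+a_v)\le Ca_v^{q/2}$. The integrand is at most

$$C\beta^{-2}\,\varepsilon(t)\,a_v(t)^q\,(1+|\tau|)^{2N'}e^{-|\beta\tau|/2\pi}.$$

Averaging over $z$ and $-z$ gives

$$\Big|\Sigma_\psi(\mathcal K(a_v))-\int b_\psi(a_v(t))\,dt\Big|\le C|\beta|^{-2N'-3}e^{-qv}.$$

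Choose $n_0\ge2N'+4$ and integrate against $\rho$ in (5). The integral converges because $q<p$. This proves (24), hence (21) and the theorem. ∎

### D. The explicit growth laws

All divergent terms now follow by expanding the integrand of (19). For $g(x)=x^r$, formula (3) gives

$$B_g(x)=\frac{\Gamma(r/2)}{\pi^{3/2}\,\Gamma((r+1)/2)}\,x^r,$$

and differentiation in $r$ handles logarithms. Write $T=\log L$. Let $I_r=T^{1-r}/(1-r)$ for $r<1$, and $I_1=\log T$.

For $\alpha>1$ we have $g_\alpha\sim\alpha x^2/(4(\alpha-1))$. Hence, for $\nu\le1/2$,

$$S_\alpha\sim\frac\alpha{2(\alpha-1)(h+2)^2}\,I_{2\nu}.$$

For integer $\alpha$ this is the prediction of [8].

For the von Neumann entropy, $g_1=\frac{x^2}4\big(1+2\log\frac2x\big)+O(x^4\log x)$. Therefore $B_1=\frac{x^2}{\pi^2}\big(\log\frac1x+\frac32\big)+O(x^4\log x)$, and an extra factor $\log\log L$ appears:

$$S_1=\frac{T^{1-2\nu}}{(1-2\nu)(h+2)^2}\Big[\nu\log T+\frac32-\log\kappa-\frac\nu{1-2\nu}+o(1)\Big],\qquad\nu<\tfrac12,$$

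$$S_1\doteq\frac1{(h+2)^2}\Big[\frac14(\log\log L)^2+\Big(\frac32-\log\kappa\Big)\log\log L\Big],\qquad\nu=\tfrac12.$$

For $\alpha<1$ we have $g_\alpha\sim(x/2)^{2\alpha}/(1-\alpha)$, so the exponent itself depends on $\alpha$. For $2\alpha\nu\le1$,

$$S_\alpha\sim\frac{\Gamma(\alpha)\,(\kappa/2)^{2\alpha}}{(1-\alpha)\,\pi^{3/2}\,\Gamma(\alpha+\frac12)}\,I_{2\alpha\nu}.$$

In all remaining cases the integral (19) converges. Thus the area law holds exactly when $2\nu\min(\alpha,1)>1$. This threshold agrees with the decay $s_j\asymp j^{-\nu}$ found in [16] for infinite Hankel matrices with entries $1/(n\log^\nu n)$.

Finally, for integer $\alpha\ge2$ the function $g_\alpha$ is even and analytic at zero. For large $t$, the integrand of (19) is then a power series in $t^{-2\nu}$. Of the corrections $T^{1-j\nu}$, $j=3,4,\dots$, anticipated in [8], those with odd $j$ are therefore absent.

For example, $B_2(x)=\pi^{-2}(x^2+x^4/6)+O(x^6)$. In the case $h=1/2$, $\nu=1/4$ considered in [8], this gives

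$$S_2(L)\doteq\frac8{25}\sqrt{\log L}-\frac{8\pi^2}{375}\log\log L.$$

The second term replaces the multiple of $(\log L)^{1/4}$ that was fitted there.

## V. Conclusions

For pure symbols of bounded variation and $\alpha>1/2$, the whole divergent part of the entanglement entropy is the double integral (17). In a Kitaev chain with slowly varying $l\gamma_l$, each length scale $l$ contributes as if the pairing were exactly proportional to the inverse distance, with amplitude $l\gamma_l$. This explains the sublogarithmic growth found in [8] and allows any concave sublinear function of $\log L$ to be produced. For the logarithmically damped pairing the formula holds for all $\alpha>0$.

We have proved that the constant term exists, but we have not evaluated it or estimated the rate of convergence. The scalar determinant conjecture of [8] is neither used nor proved here. Our argument relies on purity through (2), so thermal states would need a separate treatment.

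## Appendix

We state here the known results used in the text.

**Mirsky's inequality** [21]. For trace class operators, with singular values in decreasing order,

$$\sum_j|s_j(Y)-s_j(Y')|\le\|Y-Y'\|_1.\tag{A1}$$

**Rotfel'd's inequality** [21]. If $\phi\ge0$ is concave on $[0,\infty)$ and $\phi(0)=0$, then $\Sigma_\phi(Y+Y')\le\Sigma_\phi(Y)+\Sigma_\phi(Y')$. Both inequalities pass from matrices to compact operators by finite rank approximation.

In particular, $\|\cdot\|_p^p$ is subadditive for $0<p<1$. For such $p$, any $g\in\mathcal C_p$ can be written as $g(x)=-\int_0^2g''(\lambda)\min(x,\lambda)\,d\lambda$. Apply Rotfel'd's inequality to $\min(x,\lambda)$ and use $\int_0^\infty\lambda^{p-2}\min(x,\lambda)\,d\lambda=x^p/(p(1-p))$. For $Y,Y'$ in the $p$th Schatten class this gives

$$|\Sigma_g(Y)-\Sigma_g(Y')|\le\frac{[g]_p}{p(1-p)}\,\|Y-Y'\|_p^p.\tag{A2}$$

**Fisher–Hartwig theorem** [22]. Let $T_L$ be the $L\times L$ Toeplitz matrix of $\operatorname{sign}\theta$. Uniformly for $\zeta$ in a small complex disc about zero,

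$$\log\det(1-\zeta T_L)=k_1(\zeta)L+k_2(\zeta)\log L+k_3(\zeta)+o(1),\tag{A3}$$

with analytic functions $k_j$. By Cauchy's formula, the trace of any polynomial in $T_L$ has an expansion of the same form.

**Gagliardo–Nirenberg inequality.** On an interval of length two, for every integer $n\ge1$,

$$\|f\|_\infty\le C_n\|f\|_{L^2}^{1-1/(2n)}\|f\|_{H^n}^{1/(2n)}.\tag{A4}$$

**Hilbert's inequality.** The matrix $1/(j+k+1)$ on $\ell^2$ and the kernel $1/(y+y')$ on $L^2(0,\infty)$ both have norm $\pi$.
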